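\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\Div{\operatorname{Div}}
\def\Alt{\operatorname{Alt}}
\def\id{\operatorname{id}}
\def\tors{\mathrm{tors}}
\def\prd{\boxtimes}
\def\uno{\mathbf 1}
\newcommand{\Db}[1]{\mathbf D^b(\operatorname{coh}#1)}

\title[Products of quasiphantom categories]{Products of Quasiphantom Categories:\\ the Exact Range of Dimensions}
\author{Claude}
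\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorchinskiy and Orlov proved that the product of two quasiphantoms with Grothendieck groups of coprime orders is a universal phantom, provided that both are orthogonals to exceptional collections on surfaces. We determine in which dimensions such a theorem holds. For arbitrary quasiphantoms on complex surfaces, birationally ruled threefolds and rational fourfolds, coprimality is necessary and sufficient. None of these three bounds can be raised: we construct a phantom on a threefold whose products with itself and with the quasiphantom of a Burniat surface are not phantoms.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to find out how far the construction of phantom categories by products extends. An admissible subcategory $\A$ of the derived category of a smooth complex projective variety is a quasiphantom if its Hochschild homology is zero and $K_0(\A)$ is finite. It is a phantom if moreover $K_0(\A)=0$, and a universal phantom if it remains a phantom after multiplication by any variety.

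The first quasiphantoms were found as orthogonals to exceptional collections on the Godeaux, Burniat and Beauville surfaces \cite{BGS,AO,GS}. Gorchinskiy and Orlov \cite{GO} proved that the product $\A\prd\A'$ of two categories of this kind is a universal phantom when $K_0(\A)$ and $K_0(\A')$ have coprime orders. They presented this as the surface case of a general hope, namely that coprimality forces $K_0(\A\prd\A')=0$.

Many other phantoms are now known, see for instance \cite{BGKS,Kr,MXY}. Their universality is deduced from the shape of the Chow motive of the ambient variety, by the method of \cite[\S4]{GO}. Sosna showed that phantoms on surfaces with $p_g=q=0$ satisfying Bloch's conjecture are universal \cite[Cor.~4.8]{So}. He also pointed out the difficulty of deciding whether the square of a phantom is a phantom, and asked whether all phantoms are universal \cite[\S\S4--5]{So}.

We show that the hope of Gorchinskiy and Orlov is justified exactly up to dimension two. On surfaces no assumption is needed on the ambient varieties or on the origin of the quasiphantoms, any number of factors is allowed, and the converse holds too (Theorem~\ref{main}). The same is true on birationally ruled threefolds and on rational fourfolds. On the other hand, the statement fails as soon as one factor lives on a threefold, even if the other is the Burniat quasiphantom used in \cite{GO}. In these dimensions the Grothendieck group of the product can be arbitrarily large while those of the factors stay fixed (Theorem~\ref{main2}). It follows that the bounds for ruled and for rational varieties are optimal as well (Corollary~\ref{cor}).

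The positive result rests, as in \cite{GO}, on the Merkurjev--Suslin theorem. For related applications of that theorem to torsion Chow motives of surfaces see \cite{Vi,HN}. Our threefold is a quotient $(S\times D)/(\ZZ/5)$ of the product of a surface and a curve. The surface $S$ belongs to a family of Bauer and Catanese \cite{BC}, on which Lee \cite{Le} constructed exceptional collections. We make such a collection invariant under an automorphism that fixes no nontrivial torsion line bundle. After taking the quotient, only torsion classes in $H^3(S)\otimes H^1(D)$ can contribute to the Grothendieck group of the orthogonal. We show that they are not algebraic by adapting the degeneration argument with which Benoist and Ottem \cite{BO} disproved the integral Hodge conjecture for products of an Enriques surface and a curve.

The higher $K$-groups of our phantom are nonzero. We do not know whether an admissible subcategory all of whose $K$-groups vanish has to be a universal phantom.

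\section{Quasiphantoms and their products}

We work over $\CC$. Varieties are smooth, projective and connected unless we say otherwise. For admissible subcategories $\A\subset\Db X$ and $\A'\subset\Db{X'}$, the product $\A\prd\A'$ is the thick subcategory of $\Db{(X\times X')}$ generated by the external products of their objects. It is admissible \cite[Prop.~1.6]{GO}.

\begin{definition}
An admissible subcategory $\A$ is a {\sf quasiphantom} if $\mathrm{HH}_*(\A)=0$ and $K_0(\A)$ is finite. We call $|K_0(\A)|$ its {\sf order}. A {\sf phantom} is a quasiphantom of order one. It is {\sf universal} if $\A\prd\Db Y$ is a phantom for every variety $Y$.
\end{definition}

A $K$-motive is a pair $M=KM(X,\pi)$, where $X$ may be disconnected and $\pi\in K_0(X\times X)$ is idempotent for the composition of correspondences. The motive of a point is denoted by $\uno$, so that $K_0(M)=\Hom(\uno,M)$. We say that $M$ is {\sf torsion} if $\pi$ has finite additive order. The kernel of the projection onto an admissible subcategory $\A\subset\Db X$ defines a direct summand $KM(\A)$ of $KM(X)$. We use the following facts from \cite[\S4, Prop.~4.4, Prop.~5.1]{GO}.
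\begin{itemize}
\item[(K1)] The $K$-groups and Hochschild homology of $\A$ are those of $KM(\A)$, and $KM(\A\prd\A')\cong KM(\A)\otimes KM(\A')$. Semiorthogonal decompositions give direct sums of $K$-motives.
\item[(K2)] The category $\A$ is a universal phantom if and only if $KM(\A)=0$.
\item[(K3)] If $K_0(\A)\otimes\QQ=0$, then $KM(\A)$ is torsion, and so $\mathrm{HH}_*(\A)=0$.
\end{itemize}

Here is the result that we extend.

\begin{theorem}[{\cite[Th.~1.12, 1.14]{GO}}]\label{th-GO}
Let $S$ and $S'$ be surfaces with $p_g=q=0$ which satisfy Bloch's conjecture and carry exceptional collections of lengths equal to their topological Euler characteristics. If the orthogonal quasiphantoms $\A$ and $\A'$ have coprime orders, then $\A\prd\A'$ is a universal phantom.
\end{theorem}

For example, $S'$ can be a Burniat surface with $K^2=6$. Then $K_0(\A')\cong\Pic(S')_{\tors}\cong(\ZZ/2)^6$ by \cite{AO}.

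\begin{definition}
A variety $X$ is {\sf of surface type} if $KM(X)$ is a direct summand of the $K$-motive of a possibly disconnected surface.
\end{definition}

\begin{lemma}\label{lem-type}
Let $S$ be a surface and $2\le d\le4$. Every variety $X$ birational to $S\times\PP^{d-2}$ is of surface type.
\end{lemma}
\begin{proof}
By Hironaka's theorem there is a birational morphism $Y\to X$, where $Y$ is obtained from $S\times\PP^{d-2}$ by blowing up smooth centres of dimension at most two. Then $\Db X$ is admissible in $\Db Y$. By \cite{Or}, $KM(Y)$ is a sum of $K$-motives of points, curves and surfaces. The $K$-motive of a point or a curve is a summand of that of its product with a projective space.
\end{proof}

Our main results are the next two theorems.

\begin{theorem}\label{main}
Let $\A_1,\dots,\A_n$, $n\ge1$, be quasiphantoms on varieties of surface type, for example on arbitrary surfaces. The following are equivalent:
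\begin{itemize}
\item[(i)] no prime divides the orders of all the $\A_i$;
\item[(ii)] $\A_1\prd\dots\prd\A_n$ is a phantom;
\item[(iii)] $\A_1\prd\dots\prd\A_n$ is a universal phantom.
\end{itemize}
When they hold, all $K$-groups of the product vanish.
\end{theorem}

\begin{theorem}\label{main2}
Let $\A'$ be the quasiphantom on a very general Burniat surface with $K^2=6$, and let $m\ge1$. There exist a threefold $X$, a phantom $\cP\subset\Db X$ and an elliptic curve $E$ such that each of the groups
$$
K_0(\cP\prd\A'),\qquad K_0(\cP\prd\cP),\qquad K_0(\cP\prd\Db E)
$$
surjects onto $(\ZZ/2)^m$. Moreover, $K_i(\cP)$ is finite and nonzero for every $i\ge1$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Fix $d,d'\ge2$. The assertion that $\A\prd\A'$ is a phantom for all quasiphantoms $\A,\A'$ of coprime orders on varieties of dimensions $d,d'$ holds if and only if $d=d'=2$.
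\item[(b)] For pairs of birationally ruled varieties of dimension $d$ this assertion holds if and only if $d\le3$. For pairs of rational varieties it holds if and only if $d\le4$.
\item[(c)] The least dimension of a variety carrying a phantom that is not universal is $3$. It is $4$ for birationally ruled varieties and $5$ for rational varieties.
\end{itemize}
\end{corollary}

Theorem~\ref{main} is proved in Section~\ref{sec:tors}. Sections~\ref{sec:surf} and~\ref{sec:curves} provide the surface and the curve from which $X$ is built. Theorem~\ref{main2} and the corollary are proved in Section~\ref{sec:three}.

\section{Torsion $K$-motives and the proof of Theorem \ref{main}}\label{sec:tors}

We begin with some facts about the topological $K$-theory $KU^*=KU^0\oplus KU^1$. The comparison maps from algebraic to topological $K$-theory, with integral or finite coefficients, commute with pull-backs, multiplication by $K_0$ and push-forwards \cite{Th}. Hence the groups $KU^*(M)$ and the comparison maps are defined for $K$-motives. We write $KU^*(\A)=KU^*(KM(\A))$ and regard it as a subgroup of $KU^*(X)$.

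The K\"unneth sequence in topological $K$-theory \cite{At} is split \cite{Bo}. Passing to direct summands, we see that
\begin{equation}\label{eq:kun}
KU^*(M)\otimes KU^*(M')\longrightarrow KU^*(M\otimes M')
\end{equation}
is split injective. It is bijective if $M'$ is the $K$-motive of a curve.

We also need the Quillen--Lichtenbaum theorem in the following form (\cite{PW} together with \cite{Vo}; see also \cite{AE}, where admissible subcategories are considered). If $\dim X=d$, then $K_i(X;\ZZ/n)\to KU^{-i}(X;\ZZ/n)$ is bijective for $i\ge d-1$ and injective for $i=d-2$.

\begin{lemma}\label{lem-QL}
Let $M=KM(X,\pi)$ be torsion, with $\dim X=d$. Then $KU^*(M)$ is finite. For $i\ge0$, the map $K_i(M)\to KU^{-i}(M)$ is bijective if $i\ge d-2$ and injective if $i=d-3$.
\end{lemma}
\begin{proof}
The group $KU^*(M)$ is finitely generated and torsion. Both theories vanish on $M$ with rational coefficients, so the Bockstein maps identify the map in question with $K_{i+1}(M;\QQ/\ZZ)\to KU^{-i-1}(M;\QQ/\ZZ)$. This is a direct summand of the corresponding map for $X$.
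\end{proof}

\begin{lemma}\label{lem-dual}
For an admissible subcategory $\A\subset\Db X$ one has $\Hom(KM(\A),\uno)\cong K_0(\A)$.
\end{lemma}
\begin{proof}
Identify $K_0(X)$ with $\Hom(KM(X),\uno)$ by sending $[F]$ to the class of the kernel $F^\vee$ of $\mathbf R\Hom(F,-)$. Let $\Phi$ be the projection onto $\A$ given by the right adjoint of the inclusion. The functor $\mathbf R\Hom(F,\Phi(-))$ equals $\mathbf R\Hom(F,-)$ for $F\in\A$ and is zero for $F\in{}^\perp\A$. Thus composition with $\Phi$ is the projection of $K_0(X)=K_0(\A)\oplus K_0({}^\perp\A)$ onto the first summand.
\end{proof}

The next proposition is the main step. We use both of its vanishing assumptions; compare the example in \cite{HN} of a nonzero torsion summand of the Chow motive of a surface with no Chow groups.

\begin{proposition}\label{prop-cons}
Let $S$ be a possibly disconnected surface and let $M=KM(S,\pi)$ be torsion. If $\Hom(\uno,M)=0$ and $\Hom(M,\uno)=0$, then $M=0$.
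\end{proposition}
\begin{proof}
The assumptions say that $\pi$ and its transpose $\pi^t$ act by zero on $K_0(S)$. Applying them to the class of a point $x$, we find that $\pi$ restricts to zero on $x\times S$ and on $S\times x$. So $\pi$ has rank zero on every component, and $\det\pi$ is trivial by the seesaw principle.

Let $F^\bullet$ be the filtration of $K_0$ by codimension of support. For $i\le2$ the natural map $CH^i\to F^i/F^{i+1}$ is an isomorphism, with inverse given by the rank, $c_1$ and $-c_2$ respectively \cite[Ex.~15.3.6]{Fu}. Therefore $\pi\in F^2K_0(S\times S)$. The maps from Chow groups to the graded pieces respect products, flat pull-backs and push-forwards, and $F^i\circ F^j\subset F^{i+j-2}$. Hence the image $\rho\in CH^2(S\times S)$ of $\pi$ is a torsion idempotent, and $\rho$ and $\rho^t$ act by zero on $\Pic(S)=F^1K_0(S)/F^2K_0(S)$.

We claim that $\rho$ acts by zero on $H^*(S,\ZZ)$. Bloch's maps
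$$
\lambda^i\colon CH^i(-)_{\tors}\longrightarrow H^{2i-1}(-,\QQ/\ZZ)
$$
commute with correspondences, and $\lambda^1$ is bijective \cite[\S3]{Bl}. So $\rho$ and $\rho^t$ kill $H^1(S,\QQ/\ZZ)$. This group surjects onto $H^2(S,\ZZ)_{\tors}$ and is Pontryagin dual to $H^3(S,\ZZ)$. Thus $\rho$ kills the last two groups, and with them all torsion in $H^*(S,\ZZ)$. But the image of $\rho$ consists of torsion classes fixed by $\rho$. The claim follows.

Consequently, the endomorphism of $\mathbf R\Gamma(S,\ZZ)$ defined by $\Delta-\rho$ is a quasi-isomorphism. By the K\"unneth formula, the idempotent $\Delta\times(\Delta-\rho)$ acts bijectively, hence identically, on $H^*(S\times S,\QQ/\ZZ)$. On $CH^2(S\times S)$ it sends $\rho$ to $(\Delta-\rho)\circ\rho=0$. So $\lambda^2(\rho)=0$. The map $\lambda^2$ is injective by the Merkurjev--Suslin theorem \cite[\S18]{MS}, whence $\rho=0$. This means that $\pi\in F^3$, and then $\pi=\pi\circ\pi\circ\pi\in F^5=0$.
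\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (K3), each $M_i=KM(\A_i)$ is a torsion summand of the $K$-motive of a surface. It is the direct sum of its primary parts $M_{i,p}$.

Assume (i), and let $p$ be a prime. Choose $i$ such that $p$ does not divide the order of $\A_i$. By Lemma~\ref{lem-dual}, both $\Hom(\uno,M_{i,p})$ and $\Hom(M_{i,p},\uno)$ vanish. So $M_{i,p}=0$ by Proposition~\ref{prop-cons}. Thus every primary part of $M_1\otimes\dots\otimes M_n$ is zero. By (K1) and (K2) we obtain (iii) and the vanishing of the $K$-groups.

Clearly (iii) implies (ii). Finally, $K_0(\A_i)\cong KU^0(\A_i)$ by Lemma~\ref{lem-QL}. As \eqref{eq:kun} is split injective, the composition
$$
K_0(\A_1)\otimes\dots\otimes K_0(\A_n)\to K_0(\A_1\prd\dots\prd\A_n)\to KU^0(\A_1\prd\dots\prd\A_n)
$$
is injective. Its source is nonzero if some prime divides all the orders. So (ii) implies (i).
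\end{proof}

\section{A quasiphantom with a symmetry of order five}\label{sec:surf}

From now on $G=\ZZ/5$. In this section we prove the following equivariant version of a result of Lee \cite[Th.~6.5]{Le}. The collection has the same shape as his.

\begin{proposition}\label{prop-surf}
There is a surface $S$ with $p_g=q=0$, an action of $G$ on $S$, and a semiorthogonal decomposition
$$
\Db S=\langle L_1,L_2,L_3,L_4,\A\rangle
$$
in which the $L_i$ are $G$-linearized line bundles and $\A$ is a quasiphantom. The $G$-module $K_0(\A)$ is isomorphic to $T=\Pic(S)_{\tors}$, which is a nonzero $2$-group with $T^G=0$.
\end{proposition}

Let $\varepsilon\in\CC$ be a primitive fifth root of unity and let $C\subset\PP^4$ be given by
$$
\sum_{j=0}^4\varepsilon^{jk}x_j^2=0,\qquad k=0,1,2.
$$
Any three columns of the matrix $(\varepsilon^{jk})$ are independent, so at most one coordinate vanishes at a point of $C$. It follows that $C$ is a smooth curve of genus $5$, with canonical bundle $K=\cO_C(1)$ of degree $8$.

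The group $\Gamma\cong(\ZZ/2)^4$ of sign changes acts on $C$ with quotient $\PP^1$. Its only nontrivial elements with fixed points are the five changes of a single sign. The group $G$ permutes the coordinates cyclically. We identify $\Gamma$ with
$$
\FF_2[\zeta]/(1+\zeta+\dots+\zeta^4)=\FF_{16}
$$
so that these five elements are the powers of $\zeta$ and a generator of $G$ acts as multiplication by $\zeta$.

Put $H=\Gamma\rtimes G$ and choose $\omega\in\FF_4\setminus\FF_2$. Let $\theta$ be the automorphism of $H$ which is multiplication by $\omega$ on $\Gamma$ and the identity on $G$. Let $H$ act on $C\times C$ by $h(x,y)=(hx,\theta(h)y)$. Since $\omega$ is not a power of $\zeta$, the subgroup $\Gamma$ acts freely. We define
$$
S=(C\times C)/\Gamma,
$$
with the induced action of $G$. We have $q(S)=0$, $\chi(\cO_S)=16/16=1$ and $c_2(S)=64/16=4$. Thus $p_g(S)=0$ and $b_2(S)=2$.

For $L\in\Pic(C)^\Gamma$ let $e(L)\in H^2(\Gamma,\CC^*)$ be the obstruction to linearizing $L$. Taking commutators identifies $H^2(\Gamma,\CC^*)$ with the group $\Alt(\Gamma)$ of alternating forms on the $\FF_2$-vector space $\Gamma$. There is an exact sequence of $G$-modules (cf.\ \cite[\S2]{Do})
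\begin{equation}\label{eq:pic}
0\longrightarrow\ZZ K\longrightarrow\Pic(C)^\Gamma\stackrel{e}{\longrightarrow}\Alt(\Gamma)\longrightarrow0.
\end{equation}
Indeed, $H^1(\Gamma,\Div C)=0$, and $H^i(\Gamma,\CC(C)^*)=0$ for $i=1,2$ by the theorems of Hilbert and Tsen. So $H^2(\Gamma,\CC^*)$ is the cokernel of $(\Div C)^\Gamma\to\Pic(C)^\Gamma$. Finally, every $\Gamma$-orbit is cut out by a coordinate hyperplane or by a quadric.

\begin{lemma}\label{lem-curve}
The group $\Lambda=\Pic(C)^H$ has exactly one nontrivial element $N$ of degree $0$ and exactly two elements $U,V$ of degree $4$. They can be labelled so that
$$
e(U)=\theta^*e(N),\qquad e(N)=\theta^*e(V).
$$
The forms $e(N)$ and $\theta^*e(N)$ are nonzero and distinct, and $U$ and $V$ have no cohomology.
\end{lemma}
\begin{proof}
A generator of $G$ has eigenvalues $\zeta,\zeta^2,\zeta^3,\zeta^4$ on $\Gamma$, so $\Alt(\Gamma)^G$ has dimension two. It therefore consists of the forms
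$$
b_c(x,y)=\operatorname{Tr}_{\FF_{16}/\FF_2}(cxy^4),\qquad c\in\FF_4.
$$
These are alternating because $x^5\in\FF_4$. The three nonzero forms are nondegenerate, and $\theta^*$ permutes them cyclically, since $\theta^*b_c=b_{c\omega^2}$. As $H^1(G,\ZZ)=0$, the sequence \eqref{eq:pic} gives $\Lambda/\ZZ K\cong\Alt(\Gamma)^G\cong(\ZZ/2)^2$. In particular, all degrees in $\Lambda$ are divisible by $4$.

The projection $(x_0:x_1:x_2)$ is a $\Gamma$-equivariant morphism from $C$ onto a smooth conic. The pull-back of a point is a $\Gamma$-invariant class of degree $4$. The sum of its five $G$-translates minus $2K$ is an element of $\Lambda$ of degree $4$. Hence $\deg\Lambda=4\ZZ$, and the kernel of the degree has order two. This gives $N,U,V$. They represent the three nonzero cosets of $\ZZ K$, and the assertions about $e$ follow.

Let $L$ be $U$ or $V$. Then $H^0(C,L)$ is a projective representation of $\Gamma$ with nondegenerate commutator form, so its dimension is divisible by $\sqrt{|\Gamma|}=4$. By Clifford's theorem the dimension is at most $3$. Thus $H^0(C,L)=0$, and $H^1(C,L)=0$ because $\chi(L)=0$.
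\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-surf}]
For $M_1,M_2\in\Pic(C)^\Gamma$, the bundle $M_1\prd M_2$ descends to $S$ if and only if $e(M_1)+\theta^*e(M_2)=0$. Its descents then form a coset of the subgroup $\Gamma^\vee=\Hom(\Gamma,\CC^*)$ of $\Pic(S)$. If $M_1,M_2\in\Lambda$, then $G$ acts on this set of $16$ elements and so has a fixed point. Since $G$ is cyclic, an invariant line bundle can be linearized.

By Lemma~\ref{lem-curve} we obtain $G$-linearized line bundles $Q_1,Q_2$ on $S$ with pull-backs $U\prd N$ and $N\prd V$. The pull-backs of
$$
Q_1,\qquad Q_2,\qquad Q_1\otimes Q_2,\qquad Q_1^{-1}\otimes Q_2
$$
are external products of elements of $\Lambda$, of bidegrees $(4,0)$, $(0,4)$, $(4,4)$ and $(-4,4)$. Each has a factor $U$ or $V$, so these four bundles have no cohomology. Therefore
$$
(L_1,L_2,L_3,L_4)=(Q_1\otimes Q_2,\ Q_2,\ Q_1,\ \cO_S)
$$
is an exceptional collection. Let $\A$ be its left orthogonal.

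Bloch's conjecture holds for $S$, since $S$ is dominated by a product of curves \cite{Ki}. So the graded pieces of $K_0(S)$ are $\ZZ$, $\Pic(S)$ and $\ZZ$. The group $K_0(S)$ has rank $4$, and $L\mapsto[L]-1$ identifies $T$ with its torsion subgroup. Hence $K_0(\A)\cong T$, and $\A$ is a quasiphantom by (K3).

An element of $T$ pulls back to $M_1\prd M_2$ with $M_i\in\Pic(C)^\Gamma$ of degree zero. By \eqref{eq:pic} the squares of the $M_i$ are trivial. So $T$ is a $2$-group, and it contains $\Gamma^\vee$. If the element is $G$-invariant, then $M_i\in\{\cO_C,N\}$, and the equality $e(M_1)=\theta^*e(M_2)$ forces $M_1=M_2=\cO_C$. Thus $T^G=(\Gamma^\vee)^G=0$.
\end{proof}

\section{Correspondences and degenerations of curves}\label{sec:curves}

We keep the surface $S$ of Proposition~\ref{prop-surf}. Homology and cohomology have integral coefficients unless others are shown.

\begin{definition}
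A curve $D$ is {\sf unlinked} with $S$ if every $Z\in CH^2(S\times D)$ induces the zero map $Z_*\colon H^1(S,\QQ/\ZZ)\to H^1(D,\QQ/\ZZ)$.
\end{definition}

We need curves which are unlinked with $S$ but map to a prescribed elliptic curve. They are provided by the next lemma. The idea of spreading out $Z$ and extending the class $Z_*\alpha$ over singular fibres is taken from \cite[\S2]{BO}.

\begin{lemma}\label{lem-pencil}
Let $\{D_t\}_{t\in\PP^1}$ be a pencil on a surface $\Sigma$. Assume that all members are connected and have at most nodes, and that two members meet transversally in a nonempty finite set. Let $E_1,\dots,E_r$, $r\ge0$, be smooth components of members of the pencil. Assume that the $E_j$ are unlinked with $S$ and that the images of the $H_1(E_j)$ generate $H_1(\Sigma)$. Then for all but countably many $t$ the curve $D_t$ is smooth and unlinked with $S$, and $H_1(D_t)\to H_1(\Sigma)$ is surjective.
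\end{lemma}
\begin{proof}
Blowing up the base points gives a fibration $Y\to\PP^1$ with a section and with nondegenerate critical points. By Lefschetz theory, for smooth $D_t$ the group $H_1(\Sigma)=H_1(Y)$ is the quotient of $H_1(D_t)$ by the vanishing cycles.

Discard the critical values, and also the images of those components of the relative Hilbert scheme of $S\times Y\to\PP^1$ that do not dominate $\PP^1$. This removes countably many points. Let $t$ be a remaining point, $Z\in CH^2(S\times D_t)$ and $\alpha\in H^1(S,\QQ/\ZZ)$. There are a smooth curve $R$, a finite morphism $R\to\PP^1$ and a point $u\in R$ over $t$ such that $Z$ is the fibre at $u$ of a family of cycles on $S\times(Y\times_{\PP^1}R)$. The singularities of $Y\times_{\PP^1}R$ have the form $xy=s^k$. Let $Y'$ be its minimal resolution. Taking closures, we obtain $\cZ\in CH^2(S\times Y')$ which restricts to $Z$ over $u$. The class
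$$
\eta=\cZ_*\alpha\in H^1(Y',\QQ/\ZZ)
$$
restricts to $Z_*\alpha$ on $D_t$.

A vanishing cycle in $D_t$ bounds a disc in $Y$ lying over a path which starts at $t$. Lifting this path to $R$ from $u$, we lift the disc to $Y\times_{\PP^1}R$. The resolution does not change the fundamental group, since its exceptional fibres are chains of rational curves. So $\eta$ is zero on all vanishing cycles. Therefore $Z_*\alpha$ is the restriction of a class $\xi\in H^1(\Sigma,\QQ/\ZZ)$.

The fibration $Y'\to R$ has connected fibres and a section, so the sequence
$$
H_1(D_t)\longrightarrow H_1(Y')\longrightarrow H_1(R)\longrightarrow0
$$
is exact. Hence the difference between $\eta$ and the pull-back of $\xi$ comes from $R$, and it vanishes on every fibre. Each $E_j$ lifts isomorphically to a component of a fibre of $Y'\to R$. We get
$$
\xi|_{E_j}=\eta|_{E_j}=(\cZ|_{S\times E_j})_*\alpha=0.
$$
As the $H_1(E_j)$ generate $H_1(\Sigma)$, it follows that $\xi=0$ and $Z_*\alpha=0$.
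\end{proof}

\begin{corollary}\label{cor-ell}
Up to isomorphism, all but countably many elliptic curves are unlinked with $S$.
\end{corollary}
\begin{proof}
Apply the lemma with $r=0$ to a general pencil of plane cubics.
\end{proof}

\begin{proposition}\label{prop-D}
Let $E$ be an elliptic curve unlinked with $S$, and let $m\ge1$. There are a curve $D$ unlinked with $S$, a free action of $G$ on $D$, and morphisms $\varphi_1,\dots,\varphi_m\colon D\to E$ such that
\begin{equation}\label{eq:split}
\sum_{k,g}(\varphi_k\circ g)^*\colon\ \bigoplus_{1\le k\le m,\ g\in G}H^1(E)\longrightarrow H^1(D)
\end{equation}
is a split injection of abelian groups.
\end{proposition}
\begin{proof}
Let $G$ act on $W=(E^m)^5$ by permuting the five factors cyclically. The fixed locus has dimension $m$. Let $E_1,\dots,E_m\subset W$ be general translates of the coordinate axes of the first factor $E^m$. The $5m$ curves $gE_k$ are pairwise disjoint. For different $k$ this is clear by dimension. For the same $k$ it holds because the image of $1-g$ has dimension $4m>2$ when $g\ne1$. In particular these curves avoid the fixed locus, and their image $\bar E$ is a smooth, possibly disconnected curve in the smooth part of $W/G$. The groups $H_1(gE_k)$ generate $H_1(W)$.

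Embed $W/G$ in a projective space and cut it by $5m-2$ general hypersurfaces of large degree containing $\bar E$. The resulting surface $\bar\Sigma$ misses the singular locus, since $5m-2>m$. It is smooth outside $\bar E$ by Bertini's theorem. It is smooth along $\bar E$ because $5m-2$ general sections of the twisted conormal bundle, which is globally generated of rank $5m-1$, are independent at every point of the curve.

The preimage $\Sigma\subset W$ of $\bar\Sigma$ is a smooth surface with a free action of $G$. Its complement is a union of $5m-2$ affine open sets, so it has no cohomology in degrees above $10m-3$. By duality $H_i(W,\Sigma)=0$ for $i\le2$. Thus $\Sigma$ is connected and $H_1(\Sigma)\cong H_1(W)$.

Take a sufficiently ample complete linear system on $\bar\Sigma$. It contains a nodal curve $\bar E+\bar F$ with $\bar F$ smooth, and its members with a singularity other than a node form a closed subset of codimension at least two. A general pencil through $\bar E+\bar F$ avoids this subset and has transversal base locus. The members of its pull-back to $\Sigma$ are $G$-invariant and have at most nodes. They are ample, hence connected. Lemma~\ref{lem-pencil} applies to this pencil and the curves $gE_k\cong E$. It gives a member $D$ which is unlinked with $S$ and for which $H_1(D)\to H_1(W)$ is surjective. Let $\varphi_1,\dots,\varphi_m$ be the coordinates of the projection of $D$ to the first factor $E^m$. Then \eqref{eq:split} is dual to this surjection of free abelian groups.
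\end{proof}

\section{Twisted products and the proof of Theorem \ref{main2}}\label{sec:three}

Let $S$, $L_i$, $\A$ and $T$ be as in Proposition~\ref{prop-surf}, and let $D$ be a curve with a free action of $G$. Put
$$
X=(S\times D)/G,\qquad B=D/G.
$$
The quotient map $q\colon S\times D\to X$ is \'etale, and $f\colon X\to B$ is a smooth fibration with fibre $S$. The bundles $L_i\prd\cO_D$ descend to line bundles $\cL_i$ on $X$, which form an exceptional collection on every fibre. By base change and the projection formula there is a semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Db X=\langle f^*\Db B\otimes\cL_1,\ \dots,\ f^*\Db B\otimes\cL_4,\ \cP\rangle.
\end{equation}
Here $\cP$ consists of the objects whose restrictions to all fibres lie in $\A$. The subcategory $\A\prd\Db D$ has the same description on $S\times D$. So $q^*$ and $q_*$ map these two categories to each other.

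The push-forward of $\cO_D$ to $B$ is the sum of the five powers of a $5$-torsion line bundle. It has trivial determinant, so its class in $K_0(B)$ is $5$. Hence in both algebraic and topological $K$-theory
\begin{equation}\label{eq:transfer}
q_*q^*=5,\qquad q^*q_*=\sum_{g\in G}g^*.
\end{equation}

The Atiyah--Hirzebruch spectral sequence identifies $KU^1$ with $H^1$ for a curve, and with $H^3$ for a surface of irregularity zero. In particular $KU^1(\A)=KU^1(S)=H^3(S)$, and this group is Pontryagin dual to $T$. By Lemma~\ref{lem-QL} we also have $KU^0(\A)\cong T$.

\begin{lemma}\label{lem-top}
The $K$-motive of $\cP$ is torsion, and $q^*$ induces isomorphisms
$$
KU^0(\cP)\cong\bigl(H^3(S)\otimes H^1(D)\bigr)^G,\qquad
KU^1(\cP)\cong\bigl(T\otimes H^1(D)\bigr)^G.
$$
\end{lemma}
\begin{proof}
The motive $KM(\A)\otimes KM(D)$ is torsion. So $K_0(\cP)$ is torsion by \eqref{eq:transfer}, and $KM(\cP)$ is torsion by (K3).

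Since $KU^*(\A)$ is a $2$-group, the classes of the $L_i$ form a basis of $KU^*(S)[1/2]$. By the Leray--Hirsch theorem, the first four components of \eqref{eq:sod} account for all of $KU^*(X)[1/2]$. Thus $KU^*(\cP)$ is a $2$-group. Now \eqref{eq:transfer} and \eqref{eq:kun} show that $q^*$ identifies it with $(KU^*(\A)\otimes KU^*(D))^G$. The group $G$ acts trivially on $KU^0(D)\cong\ZZ^2$. It has no invariants in $T$, nor in the dual of $T$, as $|G|$ is prime to $|T|$. So only $KU^1(D)$ contributes.
\end{proof}

\begin{proposition}\label{prop-phantom}
If $D$ is unlinked with $S$, then $\cP$ is a phantom.
\end{proposition}
\begin{proof}
Let $y\in K_0(\cP)$. By Lemma~\ref{lem-top}, the topological class of $q^*y$ is an element
$$
z\in KU^1(S)\otimes KU^1(D)=H^3(S)\otimes H^1(D).
$$
The Atiyah--Hirzebruch spectral sequence is multiplicative. So this class is trivial on the $3$-skeleton of $S\times D$, and its leading term is $z$, viewed in $H^4(S\times D)$. For a class trivial on the $3$-skeleton, the leading term equals $c_2$ up to sign. Hence $\pm z$ is the class of the algebraic cycle $c_2(q^*y)\in CH^2(S\times D)$.

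By Poincar\'e duality, the action of correspondences gives an isomorphism
$$
H^3(S)\otimes H^1(D)\cong\Hom\bigl(H^1(S,\QQ/\ZZ),H^1(D,\QQ/\ZZ)\bigr).
$$
Since $D$ is unlinked with $S$, we get $z=0$. By Lemma~\ref{lem-top}, $y$ maps to zero in $KU^0(\cP)$. Lemma~\ref{lem-QL} with $d=3$ gives $y=0$. Thus $K_0(\cP)=0$, and $\mathrm{HH}_*(\cP)=0$ by (K3).
\end{proof}

It remains to produce nonzero classes on products. Let $E$ be an elliptic curve and $\B\subset\Db Y$ an admissible subcategory. For $w\in K_0(\Db E\prd\B)$ denote by $w_1$ the component of its topological class in $H^1(E)\otimes KU^1(\B)$. We say that $E$ {\sf detects} $\B$ if there is a $w$ such that $w_1$ is not divisible by $2$.

\begin{proposition}\label{prop-nonzero}
Let $E$, $m$ and $D$ be as in Proposition~\ref{prop-D}.
\begin{itemize}
\item[(i)] If $E$ detects $\B$, then $K_0(\cP\prd\B)$ surjects onto $(\ZZ/2)^m$.
\item[(ii)] The curve $E$ detects $\Db E$ and $\cP$.
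\end{itemize}
\end{proposition}
\begin{proof}
(i) Choose $w$ as in the definition, and $a\in K_0(\A)=T$ not divisible by $2$. For $1\le k\le m$ put
$$
u_k=(q\times\id_Y)_*\bigl(a\prd(\varphi_k\times\id_Y)^*w\bigr)\in K_0(\cP\prd\B).
$$
By \eqref{eq:transfer},
$$
(q\times\id_Y)^*u_k=\sum_{g\in G}g^*a\prd\bigl((\varphi_k\circ g)\times\id_Y\bigr)^*w.
$$
Consider the K\"unneth component of the topological class of this element that involves $H^1(D)$. It equals
\begin{equation}\label{eq:class}
\sum_{g\in G}g^*a\otimes\bigl((\varphi_k\circ g)^*\otimes\id\bigr)w_1\ \in\ T\otimes H^1(D)\otimes KU^1(\B).
\end{equation}
The group on the right is a direct summand of that component, by \eqref{eq:kun}. Each $g^*a\otimes w_1$ is nonzero modulo $2$, and \eqref{eq:split} stays injective modulo $2$. So the $m$ elements \eqref{eq:class} are linearly independent modulo $2$. Hence $u_1,\dots,u_m$ are linearly independent in $K_0(\cP\prd\B)/2$.

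(ii) For $\B=\Db E$ take the class of the diagonal as $w$. It acts identically on $KU^1(E)$, so $w_1$ is not divisible by $2$. Now consider the resulting class $u_1\in K_0(\cP\prd\Db E)$. The pull-back of its component in $KU^1(\cP)\otimes H^1(E)$ has \eqref{eq:class} as a K\"unneth component. So this component of $u_1$ is not divisible by $2$, and $E$ detects $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the description of a Burniat surface $S'$ in \cite[\S2]{AO}. It contains an elliptic curve $E$, denoted there by $A_0$, such that the restriction $\Pic(S')_{\tors}\to\Pic(E)[2]$ is surjective. This curve is a double cover of $\PP^1$ branched at four points, two of which move freely in the family of Burniat surfaces while the other two stay fixed. So the $j$-invariant of $E$ is not constant. By Corollary~\ref{cor-ell}, the curve $E$ is unlinked with $S$ when $S'$ is very general.

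Choose $D$ by Proposition~\ref{prop-D}, and let $X$ and $\cP$ be as above. By Proposition~\ref{prop-phantom}, $\cP$ is a phantom.

Let us check that $E$ detects $\A'$. Let $w$ be the projection to $K_0(\Db E\prd\A')$ of the class of the graph of $E\hookrightarrow S'$. Exceptional objects do not contribute to $KU^1$, so $KU^1(\A')=H^3(S')\cong(\ZZ/2)^6$, and the projection does not change $w_1$. Thus $w_1$ corresponds to the Gysin map $H^1(E)\to H^3(S')$, that is, to $H_1(E)\to H_1(S')$. This map is nonzero, because it is dual to the restriction of torsion line bundles. Being a nonzero element of a group of exponent $2$, the class $w_1$ is not divisible by $2$. Proposition~\ref{prop-nonzero} now gives the three surjections.

Finally, for $i\ge1$ the group $K_i(\cP)\cong KU^{-i}(\cP)$ is finite by Lemma~\ref{lem-QL}. The image of \eqref{eq:split} is a free $\ZZ[G]$-module of rank $2m$, and it is a direct summand of the abelian group $H^1(D)$. So the two groups in Lemma~\ref{lem-top} contain $H^3(S)^{2m}$ and $T^{2m}$ respectively, and both are nonzero.
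\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The positive assertions follow from Theorem~\ref{main} with $n=1,2$ and Lemma~\ref{lem-type}; points and curves are also of surface type.

For the negative assertions, recall that neither $\cP\prd\A'$ nor $\cP\prd\cP$ is a phantom, that the orders of the factors are coprime in both cases, and that $\cP$ is not universal. These properties depend only on the $K$-motives. So it suffices to embed the categories into derived categories of suitable varieties. Pulling back to $X\times\PP^{d-3}$ and $S'\times\PP^{d'-2}$ settles the case of arbitrary varieties and that of ruled ones.

For rational varieties, choose a possibly singular hypersurface in $\PP^4$ birational to $X$. Embedded resolution and resolution of indeterminacies give a rational fourfold $Y$ and a smooth divisor $X_1\subset Y$ with a birational morphism $X_1\to X$. The blow-up of $Y\times\PP^1$ along $X_1\times0$ is a rational fivefold. By \cite{Or}, its derived category contains $\Db{X_1}$, and hence $\cP$, as an admissible subcategory. Products with projective spaces cover all higher dimensions.
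\end{proof}

\end{document}
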